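\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tS}{\mathtt{S}}
\newcommand{\tJ}{\mathtt{J}}
\newcommand{\spl}{\mathcal{S}}
\newcommand{\hspl}{\mathcal{H}}
\newcommand{\LB}{\mathrm{LB}^{\bigstar}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title[The lower bound for splines on closed vertex stars]{An elementary proof of the lower bound for splines on closed vertex stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{closed vertex star} is a tetrahedral complex whose tetrahedra share a vertex and surround it. DiPasquale and Villamizar proved that the generic dimension formula of Alfeld, Neamtu, and Schumaker for homogeneous $C^r$ splines on such a complex remains a lower bound down to degree about $3r/2$, with larger thresholds for the two smallest stars. Their proof rests on the Waldschmidt constant and on bounds for Hilbert functions of fat points. We prove the same theorem by linear algebra and by counting the roots of one binary form. All three thresholds come from a single inequality.
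\end{abstract}

\maketitle

\section{Introduction}

Splines are functions which are polynomial on each cell of a partition $\Delta$ and have a prescribed order of smoothness. The $C^r$ splines whose pieces have degree at most $d$ form a vector space $\spl^r_d(\Delta)$, and finding its dimension is a long-standing problem in approximation theory. For planar triangulations, Schumaker~\cite{Schumaker} gave a lower bound valid in every degree. For tetrahedral partitions, one first has to understand the tetrahedra around a single vertex~\cite{ASW,DV2}.

This paper concerns the case where the tetrahedra surround the vertex, so that $\Delta$ is a \emph{closed vertex star}. Place the vertex at the origin, and let $\hspl^r_d(\Delta)$ be the space of $C^r$ splines whose pieces are homogeneous of degree $d$. Alfeld, Neamtu, and Schumaker~\cite{ANS} computed $\dim\hspl^r_d(\Delta)$ for $d\ge 3r+2$. For generic vertex positions their answer is a combinatorial expression $\LB(\Delta,d,r)$, written out in~\eqref{eq:LB}. In low degree this expression can exceed the dimension. The main theorem of DiPasquale and Villamizar~\cite[Theorem~1.2]{DV} gives a range of degrees in which it cannot, whatever the vertex positions.

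\begin{theorem}[DiPasquale--Villamizar]\label{thm:main}
Let $r\ge 0$, and let $\Delta$ be a closed vertex star with interior vertex $\gamma$. Write $f_1^\circ$ for the number of interior edges, and set
\[
D_\gamma=
\begin{cases}
2r & \text{if } f_1^\circ=4,\\
\lfloor (5r+2)/3\rfloor & \text{if } f_1^\circ=5,\\
\lfloor (3r+1)/2\rfloor & \text{if } f_1^\circ\ge 6.
\end{cases}
\]
For every $d>D_\gamma$ we have
\begin{align}
\dim\hspl^r_d(\Delta)&\ge\max\left\{\binom{d+2}{2},\LB(\Delta,d,r)\right\},\label{eq:homog}\\
\dim\spl^r_d(\Delta)&\ge\binom{D_\gamma+3}{3}+\sum_{i=D_\gamma+1}^{d}\max\left\{\binom{i+2}{2},\LB(\Delta,i,r)\right\}.\label{eq:total}
\end{align}
\end{theorem}

The proof in~\cite{DV}, the only earlier one known to us, starts from the Euler characteristic of the chain complex of Billera~\cite{Billera} and Schenck and Stillman~\cite{SS}. Its main task is to show that, for generic vertex positions, the $(r+1)$st powers of the linear forms of the interior two-faces generate every form of degree $d>D_\gamma$. The theory of inverse systems~\cite{EI} turns this into a question about fat points in the dual plane. That question is reduced, with the help of a bound of Chudnovsky, to an estimate for a Waldschmidt constant. The estimate is obtained by constructing a reduction vector for each even symbolic power, applying a theorem of Cooper, Harbourne, and Teitler~\cite{CHT}, and passing to a limit.

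We keep two ideas from~\cite{DV}: the underlying dimension count, and the configuration of points and lines dual to a generic star. The fat point theory is replaced by the following argument. A linear functional $\lambda$ which kills the multiples of all the powers gives a ternary form $u\mapsto\lambda(u^d)$. Divide this form by the highest possible power of the product of the dual lines. The quotient is nonzero on one of those lines, and counting its roots there yields
\[
\min\{f_1^\circ,6\}\cdot(d-r)\le 2d,
\]
which is false for $d>D_\gamma$. We also do without the Hilbert function of the ideal attached to an edge. Only an upper bound is needed, and counting generators provides one. The only results quoted in the proof are the standard divisibility criterion for smoothness and the fact that every one-cycle on a two-sphere is a boundary.

The individual tools are classical. Passing from $\lambda$ to $\lambda(u^d)$ is the elementary direction of apolarity~\cite{EI}. Dividing by a product of lines is how Bocci and Harbourne~\cite[Lemma~2.4.1]{BH} treat the set of \emph{all} intersection points of general lines. Our observation is that their device needs only three of these points on each line to give the thresholds of Theorem~\ref{thm:main}.

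Section~\ref{sec:background} describes splines by a linear map, and Section~\ref{sec:duality} proves the statement about powers of linear forms. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. We end with two examples in Section~\ref{sec:examples} and some remarks in Section~\ref{sec:remarks}. Results of~\cite{DV} are numbered as in the arXiv version of May 2020.

\section{Background and smoothing cofactors}\label{sec:background}

Let $\tS=\R[x,y,z]$, and let $\tS_d$ be the space of forms of degree $d$, of dimension $\binom{d+2}{2}$. We take $\binom{a}{b}=0$ for $a<b$, and we fix integers $d>r\ge0$.

Throughout, $\Delta$ is a closed vertex star: a finite simplicial complex in $\R^3$ whose maximal faces are tetrahedra with a common vertex $\gamma=0$ in the interior of their union. The faces not containing $\gamma$ form the \emph{link}, which is a triangulated two-sphere. Let $\bv=(v_1,\dots,v_n)$ list the vertices of the link, and let $E$ be the set of unordered pairs $ij$ for which $[v_i,v_j]$ is an edge.

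The vertices, edges, and triangles of the link correspond to the interior edges, interior two-faces, and tetrahedra of $\Delta$. Thus $n=f_1^\circ$, and $|E|$ is the number $f_2^\circ$ of interior two-faces. The number $n_i$ of two-faces containing the edge $[\gamma,v_i]$ is the number of neighbors of $v_i$ in the link. In particular $n_i\ge3$ and $n\ge4$.

We use the usual criterion for smoothness, stated here for closed vertex stars.

\begin{proposition}[{\cite[Proposition~1.2]{BR}}]\label{prop:criterion}
Polynomials $F_\iota$, one for each tetrahedron $\iota$ of $\Delta$, are the pieces of a $C^r$ function if and only if $\ell^{r+1}$ divides $F_\iota-F_{\iota'}$ whenever $\iota$ and $\iota'$ share a two-face spanning the plane $\ell=0$.
\end{proposition}

The quotients $(F_\iota-F_{\iota'})/\ell^{r+1}$ are known as \emph{smoothing cofactors}; see~\cite{CW}. We write down the equations they satisfy with arbitrary vectors in place of the vertices.

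\begin{definition}
Let $\bw=(w_1,\dots,w_n)\in(\R^3)^n$. For $ij\in E$ with $i<j$, put $\ell_{ij}=\ell_{ji}=\det(w_i,w_j,\,\cdot\,)\in\tS_1$. With $\mathbf e_1,\dots,\mathbf e_n$ the standard basis vectors, define
\[
\Phi_\bw\colon(\tS_{d-r-1})^{E}\longrightarrow(\tS_d)^n,\qquad
(g_{ij})\longmapsto\sum_{ij\in E,\ i<j}g_{ij}\,\ell_{ij}^{r+1}\,(\mathbf e_j-\mathbf e_i).
\]
The $i$th component of $\Phi_\bw$ takes values in the subspace
\[
\tJ_i=\sum_{j\,:\,ij\in E}\ell_{ij}^{r+1}\,\tS_{d-r-1}\subseteq\tS_d,
\]
which also depends on $\bw$.
\end{definition}

\begin{lemma}\label{lem:cofactor}
We have $\dim\hspl^r_d(\Delta)=\binom{d+2}{2}+f_2^\circ\binom{d+1-r}{2}-\rank\Phi_\bv$.
\end{lemma}

\begin{proof}
For $\bw=\bv$, the form $\ell_{ij}$ is nonzero and defines the plane of the two-face $[\gamma,v_i,v_j]$. Orient the triangles of the link coherently, and regard a family $(F_\iota)$ in $\tS_d$ as a two-chain on the link. The coefficients of its boundary are the differences $F_\iota-F_{\iota'}$ of adjacent pieces. By Proposition~\ref{prop:criterion}, the family is a spline exactly when its boundary has the form
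\[
\sum_{ij\in E,\ i<j}g_{ij}\,\ell_{ij}^{r+1}\,[v_i,v_j].
\]
Such a one-chain determines $g=(g_{ij})$, and it is a cycle exactly when $\Phi_\bv(g)=0$. Every one-cycle on a two-sphere is a boundary, so $(F_\iota)\mapsto g$ maps $\hspl^r_d(\Delta)$ onto $\ker\Phi_\bv$. The kernel of this map consists of the families with all pieces equal, and is a copy of $\tS_d$. Now apply rank--nullity to $\Phi_\bv$.
\end{proof}

\section{Duality: powers of linear forms and roots of a binary form}\label{sec:duality}

In this section we prove the key step, Proposition~\ref{prop:span}. For a nonzero polynomial function $F$ on a real vector space and a vector $p$, let $\ord_pF$ be the least degree of a term of $u\mapsto F(p+u)$. Orders add under multiplication, and they do not decrease under restriction to a subspace containing $p$. If $F$ is a binary form and $p\neq0$, then $\ord_pF$ is the multiplicity in $F$ of the linear factor vanishing at $p$. So the orders of a nonzero binary form at pairwise linearly independent vectors sum to at most its degree.

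We say that $\bw$ is in \emph{general position} if any three of $w_1,\dots,w_n$ are linearly independent.

\begin{proposition}\label{prop:span}
Let $k=\min\{n,6\}$. If $\bw$ is in general position and $d>kr/(k-2)$, then $\tJ_1+\dots+\tJ_n=\tS_d$.
\end{proposition}

\begin{proof}
If not, some nonzero linear functional $\lambda$ on $\tS_d$ vanishes on $\ell_{ij}^{r+1}\tS_{d-r-1}$ for all $ij\in E$. Define a form of degree $d$ on the three-dimensional space $\tS_1$ by $F(u)=\lambda(u^d)$. It is nonzero, because its coefficients are positive multiples of the values of $\lambda$ on the monomials. In the expansion
\begin{equation}\label{eq:binomial}
F(\ell_{ij}+u)=\sum_{s=0}^d\binom{d}{s}\lambda\bigl(\ell_{ij}^{d-s}u^s\bigr)
\end{equation}
the terms with $s<d-r$ vanish. Hence $\ord_{\ell_{ij}}F\ge d-r$ for all $ij\in E$.

Define linear forms on $\tS_1$ by $L_h(u)=u(w_h)$, and put $Q=L_1\cdots L_n$. By general position, no two of the $L_h$ are proportional, and $L_h(\ell_{ij})=\pm\det(w_i,w_j,w_h)$ is zero exactly when $h\in\{i,j\}$. It follows that the $\ell_{ij}$ are pairwise linearly independent and that $\ord_{\ell_{ij}}Q=2$.

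Write $F=Q^cG$ with $c\ge0$ and $Q\nmid G$, and let $e=\deg G$. Then $d=nc+e$, and $\ord_{\ell_{ij}}G\ge d-r-2c$ for all $ij\in E$. Some $L_i$ does not divide $G$, so $G$ restricts to a nonzero binary form of degree $e$ on the plane $L_i=0$. This plane contains $\ell_{ij}$ for each of the $n_i\ge3$ indices $j$ with $ij\in E$. Counting roots at three of them gives $3(d-r-2c)\le e$. Since $k\le n$ and $k\le6$,
\begin{equation}\label{eq:key}
k(d-r)\le 2kc+\frac{k}{3}\,e\le 2nc+2e=2d.
\end{equation}
This contradicts $d>kr/(k-2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: a bound on the rank}\label{sec:proof}

We first recall the definition of $\LB(\Delta,d,r)$ from~\cite[Section~4]{DV}.

\begin{notation}
To the interior edge $[\gamma,v_i]$ we attach the integers
\[
t_i=\min\{n_i,r+2\},\qquad q_i=\left\lfloor\frac{t_i(r+1)}{t_i-1}\right\rfloor,
\]
\[
a_i=t_i(r+1)-(t_i-1)q_i,\qquad b_i=t_i-1-a_i,
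\]
and we abbreviate
\[
U_i=t_i\binom{d+1-r}{2}-a_i\binom{d+1-q_i}{2}-b_i\binom{d+2-q_i}{2}.
\]
The expression in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:LB}
\LB(\Delta,d,r)=2\binom{d+2}{2}+f_2^\circ\binom{d+1-r}{2}-\sum_{i=1}^nU_i.
\end{equation}
\end{notation}

The next lemma is the easy half of a dimension formula going back to Schumaker~\cite{Schumaker}.

\begin{lemma}\label{lem:edge}
If $w_i\ne0$, then $\dim\tJ_i\le U_i$.
\end{lemma}

\begin{proof}
We drop the index from $t_i,q_i,a_i,b_i$. Choose coordinates with $w_i$ on the $z$-axis. The $n_i$ powers $\ell_{ij}^{r+1}$ then lie in $\R[x,y]_{r+1}$, which has dimension $r+2$, so their span $V$ has dimension at most $t$. Sorting by powers of $z$ gives $\tJ_i=\bigoplus_{s=r+1}^dz^{d-s}V_s$, where $V_s\subseteq\R[x,y]_s$ is spanned by $V\cdot\R[x,y]_{s-r-1}$. Therefore
\begin{align*}
\dim V_s&\le t(s-r),\\
\dim V_s&\le s+1=t(s-r)-a(s-q)-b(s+1-q),
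\end{align*}
where the equality follows from $a+b=t-1$ and $(t-1)q+a=t(r+1)$. Note that $q\ge r+1$. Use the first bound for $s<q$ and the second for $s\ge q$, and sum over $r+1\le s\le d$. The total is $U_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\min\{n,6\}$. For $k=4,5,6$ the number $kr/(k-2)$ equals $2r$, $5r/3$, $3r/2$, respectively. In each case its integer part is at most $D_\gamma$, so $d>D_\gamma$ implies $d>kr/(k-2)\ge r$.

Suppose that $\bw$ is in general position. The components of $\Phi_\bw(g)$ sum to zero, so the image of $\Phi_\bw$ lies in the kernel of the addition map $\tJ_1\oplus\dots\oplus\tJ_n\to\tS_d$. This map is onto by Proposition~\ref{prop:span}. With Lemma~\ref{lem:edge} we obtain
\begin{equation}\label{eq:rank}
\rank\Phi_\bw\le\sum_{i=1}^nU_i-\binom{d+2}{2}.
\end{equation}
In monomial bases, the minors of $\Phi_\bw$ are polynomials in $\bw$. Those of size larger than the right side of~\eqref{eq:rank} vanish on the dense set of tuples in general position, so they vanish identically. Thus~\eqref{eq:rank} holds for every $\bw$, including $\bw=\bv$. By Lemma~\ref{lem:cofactor} and~\eqref{eq:LB}, this says that $\dim\hspl^r_d(\Delta)\ge\LB(\Delta,d,r)$.

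For every $i\ge0$ the space $\hspl^r_i(\Delta)$ contains $\tS_i$, which completes the proof of~\eqref{eq:homog}. Finally, $\spl^r_d(\Delta)$ contains $\bigoplus_{i=0}^d\hspl^r_i(\Delta)$. The summands with $i\le D_\gamma$ contribute at least $\sum_{i=0}^{D_\gamma}\binom{i+2}{2}=\binom{D_\gamma+3}{3}$, and applying~\eqref{eq:homog} to the others gives~\eqref{eq:total}.
\end{proof}

\begin{remark}\label{rem:valence}
Let $\delta=\min_in_i$. Counting roots at $\delta$ points instead of three gives $\delta(d-r-2c)\le e$ in the proof of Proposition~\ref{prop:span}. Then~\eqref{eq:key} holds for $k=\min\{n,2\delta\}$, with $k/\delta$ in place of $k/3$. So~\eqref{eq:homog} holds for all $d>kr/(k-2)$ with this value of $k$.
\end{remark}

\section{Examples}\label{sec:examples}

The following examples show where the argument stops. They are not used in the proof.

\subsection{The Alfeld split}
Let $\Delta$ be a tetrahedron subdivided at an interior point, so that $n=4$, $f_2^\circ=6$, and $n_i=3$. Take $r=2$. Then $D_\gamma=4$, $t_i=3$, $q_i=4$, and $a_i=b_i=1$. For $d=5$ we have $U_i=14$. The domain of $\Phi_\bv$ has dimension $36$, and~\eqref{eq:rank} bounds its rank by $56-21=35$. Hence there is a $C^2$ quintic spline which is not a polynomial.

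For $d=4$ the quartic $Q$ has order $2=d-r$ at every $\ell_{ij}$. By~\eqref{eq:binomial}, the functional defined by $\lambda(u^4)=Q(u)$ kills every $\ell_{ij}^3\tS_1$, so the conclusion of Proposition~\ref{prop:span} fails. The bound fails too: $\LB(\Delta,4,2)=16$, whereas $\dim\hspl^2_4(\Delta)=15$ by Schenck's formula~\cite{Schenck}.

\subsection{The bipyramid over a pentagon}
Here $n=7$ and $\delta=4$, so Remark~\ref{rem:valence} gives~\eqref{eq:homog} for $d>7r/5$. When $r=4$ this range starts at $d=6$, one degree earlier than in Theorem~\ref{thm:main}. It cannot start at $d=5$, since $\LB(\Delta,5,4)=27$ and the generic dimension computed in~\cite[Table~1]{DV} is $21$.

\section{Concluding Remarks}\label{sec:remarks}

DiPasquale and Villamizar point out in~\cite[Section~6.3]{DV} that Theorem~\ref{thm:main} extends to closed stars made of convex polytopes. The proof above covers this case as well. The cones of the polytopes at $\gamma$ cut a small sphere into cells, and the graph of this decomposition is simple with all degrees at least three. One uses this decomposition in place of the link and takes $v_i$ on the $i$th interior edge. The tuples $\bw$ in general position need not come from any polytopal complex.

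The paper~\cite{DV} contains a second result, its Theorem~1.3, which says that a generic closed vertex star carries only polynomial splines in degrees $d\le D_\gamma$. That is an upper bound, separate from Theorem~\ref{thm:main}, and we have neither used nor reproved it. Question~7.1 of~\cite{DV} asks whether~\eqref{eq:homog} is an equality for generic stars when $d>D_\gamma$. By Lemma~\ref{lem:cofactor}, this amounts to asking whether a generic $\Phi_\bw$ either is injective or attains the bound~\eqref{eq:rank}. Our argument bounds the rank only from above and does not decide this.

\end{document}
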